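\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varnothing}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tg}{\operatorname{tag}}
\newcommand{\dem}{\operatorname{dem}}
\newcommand{\tu}{\mathsf u}
\newcommand{\tv}{\mathsf v}
\newcommand{\te}{\mathsf e}
\newcommand{\tr}{\mathsf r}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\newcommand{\Aut}{\mathcal A}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Inh}{\mathrm{Inh}}
\newcommand{\Scan}{\mathrm{Scan}}
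\newcommand{\Rej}{\mathrm{Rej}}
\newcommand{\Inner}{\mathrm{Inner}}

\title{Quantifier Prefixes in Set Theory:\\ A Complete Classification of Decidable Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all quantifier prefixes for which satisfiability of formulae in $\in$ and $=$, over the universe of well-founded sets, is decidable. They are the Bernays--Sch\"onfinkel--Ramsey prefixes $\exists^*\forall^*$, settled by Omodeo and Policriti, and the prefixes $\exists^*\forall\exists$. We also classify conjunctions of prenex formulae. Here there are exactly two maximal decidable classes: the Bernays--Sch\"onfinkel--Ramsey class, and the class in which each conjunct has at most two quantifiers after its initial existential block.

On the negative side, we prove that each of the prefixes $\forall\exists\exists$, $\forall\forall\exists$ and $\forall\exists\forall$ is undecidable. The first case has no counterpart in pure logic, where it belongs to the decidable Ackermann class. On the positive side, we prove that ordinary, finite, and hereditarily finite satisfiability are decidable for all formulae with two reusable bound variables and any number of free variables. The procedure rests on certificates that describe a model rank by rank and form a first-order definable class of transfinite words.
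\end{abstract}

\noindent\textbf{Keywords:} computable set theory; classical decision problem; prefix classes; two-variable logic; cumulative hierarchy; Post correspondence problem.

\section{Introduction}

Computable set theory asks which classes of formulae admit a satisfiability test over the universe of sets. One line of work fixes a list of operators and studies the quantifier-free formulae built from them. It has dealt with the powerset and general union operators \cite{CFS85,CFS87}, with powerset, singleton and finiteness together \cite{COU02,CU14}, and with Cartesian products \cite{CU24}. Most recently, Cantone and Ursino \cite{CU26} proved that Boolean set theory with either the ordered or the unordered product is $\mathsf{NEXPTIME}$-complete. All these operators abbreviate quantified formulae in $\in$ and $=$. A second line of work asks the underlying question directly: \emph{which patterns of quantifiers can be allowed?} For pure logic this is the classical decision problem, whose solution is a classification of prefix classes \cite{BGG97}.

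For set theory, decidability was proved for the prefixes $\exists^*\forall$ by Omodeo, Parlamento and Policriti \cite{OPP96}, for $\exists^*\forall\forall$ by Bell\`e and Parlamento \cite{BP06}, and for the whole class $\exists^*\forall^*$ by Omodeo and Policriti \cite{OP10,OP12}. Parlamento and Policriti \cite{PP88,PP93} obtained undecidability for formulae with few alternations between blocks of restricted quantifiers. Friedman \cite{Fri03} showed that a weak fragment of ZF decides every sentence with three quantifiers. To our knowledge, the minimal undecidable prefixes have not been identified, and the case $\exists^*\forall\exists$ has not been settled.

We give the full classification. As is usual in the subject, formulae may have any number of free variables.

\begin{theorem}[Main result]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Satisfiability of prenex formulae with a given prefix is decidable if and only if that prefix belongs to $\exists^*\forall^*$ or to $\exists^*\forall\exists$.
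\item Let $\Pi$ be any set of prefixes. Satisfiability of conjunctions of prenex formulae with prefixes in $\Pi$ is decidable if and only if
\[
 \Pi\subseteq\exists^*\forall^*
 \qquad\text{or}\qquad
 \Pi\subseteq\exists^*\cup\exists^*\forall\cup\exists^*\forall\forall\cup\exists^*\forall\exists .
\]
\end{enumerate}
\end{theorem}

The decidability of $\exists^*\forall^*$ is quoted from \cite{OP12}. Everything else follows from the next two theorems.

\begin{theorem}[Three quantifiers]\label{thm:three}
Satisfiability is undecidable for each of the prefixes $\forall\exists\exists$, $\forall\forall\exists$ and $\forall\exists\forall$, and for conjunctions of one $\forall\exists$-formula with one $\forall\forall\forall$-formula. In the last three cases, finite and hereditarily finite satisfiability are undecidable as well.
\end{theorem}

\begin{theorem}[Two variables]\label{thm:two}
Ordinary, finite, and hereditarily finite satisfiability are decidable for formulae with two bound variables, arbitrary quantifier nesting, and any number of free variables.
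\end{theorem}

For the negative results, we encode a run of a two-head automaton as a membership chain whose upper elements point to its lower ones. In pure logic, $\forall\exists\forall$ is undecidable by Kahr, Moore and Wang, and $\forall\forall\exists$ with equality is undecidable by Goldfarb (see \cite{BGG97}). Our reductions for these prefixes follow that tradition, but have only one well-founded relation at their disposal. The prefix $\forall\exists\exists$ needs a different idea, since in pure logic the whole class $\exists^*\forall\exists^*$ is decidable. We write a formula saying that a set $N$ is closed under all correct computation steps and contains no accepting configuration. Every subset of $N$ exists in the universe, so a model cannot avoid any computation. A condition on ranks ensures that each configuration considered has a predecessor.

For the positive result, we record how many sets of each kind appear at each rank, counting up to a threshold. Following the growth of Venn regions along the hierarchy, with thresholds on their sizes, is the idea behind the formative processes of \cite{COU02,CU14}. The main difficulty here comes from existential requirements whose witnesses have higher rank, since infinitely many different witnesses may be involved. We show that they can be reorganized into boundedly many named sets and boundedly many cofinal sequences. The named sets play a role like that of the ``kings'' of Gr\"adel, Kolaitis and Vardi \cite{GKV97}. What remains is a first-order problem about ordinals, which is decidable by a theorem of B\"uchi.

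Section~\ref{sec:prelim} fixes the languages and the source problem. Section~\ref{sec:webs} develops the encoding of runs, and Section~\ref{sec:undec} proves Theorem~\ref{thm:three}. Section~\ref{sec:two} proves Theorem~\ref{thm:two} and completes the classification. We close with a discussion of scope. Appendix~\ref{app} works out the encoding on a short run.

\section{Languages, semantics, and preliminaries}\label{sec:prelim}

\subsection{Syntax and intended semantics}

Formulae are first-order, with $\in$ and $=$ as the only nonlogical symbols. Free variables are called \emph{parameters}. We work in ZFC, and quantifiers range over the universe $\V=\bigcup_\alpha\V_\alpha$. Assertions about truth in $\V$ are understood as schemata. The rank of $x$ is $\rk x=\sup\{\rk y+1:y\in x\}$. Limit ordinals are nonzero.

A \emph{model} of a formula is an assignment of sets to its parameters that makes it true in $\V$. As in \cite{CU26}, a model is \emph{finite} or \emph{hereditarily finite} (HF) if all the assigned sets are. Satisfiability without qualification means ordinary satisfiability. We use the same letter for a parameter and its value.

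A \emph{prefix} is a word over $\{\forall,\exists\}$. Its \emph{core} is obtained by deleting the initial existential block. This block can be replaced by fresh parameters without affecting satisfiability. We use the following published result.

\begin{theorem}[Omodeo and Policriti \cite{OP12}]\label{thm:bsr}
Satisfiability in $\V$ is decidable for prenex formulae in $\in$ and $=$ with prefix in $\exists^*\forall^*$.
\end{theorem}

A \emph{two-variable formula} is one whose bound variables are among $x,y$, these being distinct from its parameters. They may be quantified any number of times. For example, $b=\mathcal P(a)$ and $b=\bigcup a$ are expressed by
\[
 \forall x\,\bigl(x\in b\leftrightarrow\forall y\,(y\in x\to y\in a)\bigr),
 \qquad
 \forall x\,\bigl(x\in b\leftrightarrow\exists y\,(y\in a\wedge x\in y)\bigr).
\]
The Boolean operators, finite enumerations, general intersection and transitivity have two-variable definitions too.

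\subsection{Normalization of formulae}

We first replace the proper class $\V$ by a set.

\begin{lemma}[Reflection at every limit level]\label{lem:reflect}
Let $\delta$ be a limit ordinal. A two-variable formula with parameters in $\V_\delta$ holds in $\V$ if and only if it holds in $(\V_\delta,\in)$.
\end{lemma}
\begin{proof}
Choose $\theta<\delta$ such that the parameters lie in $\V_\theta$. Call a set \emph{$k$-high} if its rank is at least $\theta+k$. Let $x\sim_0x'$ if $x=x'$ or both are $0$-high. Let $x\sim_{k+1}x'$ if $x=x'$, or both are $(k+1)$-high and they meet the same $\sim_k$-classes. By induction, $\sim_{k+1}$ refines $\sim_k$.

The $\sim_k$-class of a $k$-high set has elements of every rank $\rho\ge\theta+k$. This is clear for $k=0$. Assume it for $k$, let $y$ be $(k+1)$-high, and for $\rho\ge\theta+k+1$ put
\[
 y[\rho]=\{z\in\V_\rho: z\sim_k z'\text{ for some }z'\in y\}.
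\]
Every $\sim_k$-class has an element of rank at most $\theta+k$, so $y[\rho]$ meets the same classes as $y$. Since $y$ has a $k$-high member, $y[\rho]$ has rank $\rho$. Thus $y[\rho]\sim_{k+1}y$.

Let $W,W'$ each be $\V$ or $\V_\delta$. We show that if $x\in W$, $x'\in W'$ and $x\sim_{k+1}x'$, then $x$ in $W$ and $x'$ in $W'$ satisfy the same two-variable formulae of quantifier depth at most $k$. Taking $x=x'=\e$ then gives the lemma. For $k=0$, if $x\ne x'$, both sets contain the same parameters, and neither equals or belongs to a parameter.

For the induction step, let $x\sim_{k+2}x'$ and $y\in W$. By symmetry it suffices to find $y'\in W'$ with $y'\sim_{k+1}y$ such that $(x,y)$ and $(x',y')$ satisfy the same membership and equality relations. If $y=x$, take $y'=x'$. If $y\in x$, take an equivalent member of $x'$. Now assume $y\ne x$ and $y\notin x$.

If $y$ is not $(k+1)$-high, take $y'=y$. This works trivially if $x=x'$. Otherwise $y\notin x'$, because the class of $y$ is a singleton, and both $x,x'$ have greater rank than $y$.

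If $y$ is $(k+1)$-high, let $\rho=\max\{\theta+k,\rk x'\}+2$. Take $y'=y[\rho]$ if $x\in y$, and $y'=y[\rho]\setminus\{x'\}$ otherwise. In the first case $x'\in y'$, since $x'\sim_k x$. In the second case the removal changes neither the rank nor the classes met. Indeed, either $x'$ is not $k$-high, so that $x'=x$ and $x'\notin y[\rho]$, or its class has an element of rank $\rho-1>\rk x'$. In both cases $y'\in W'$, $y'\sim_{k+1}y$ and $\rk y'>\rk x'$, as required.
\end{proof}

Given finitely many unary predicate symbols, a \emph{type} is an assignment of truth values to them. Write $T$ for the set of types. A \emph{labelling} is a map $t\colon\V_\delta\to T$ with $\delta$ a limit ordinal. We regard it as an expansion of $(\V_\delta,\in)$.

\begin{lemma}[Normal form]\label{lem:normal}
From a two-variable formula $\varphi$ with parameters $a_1,\dots,a_n$ one can compute a sentence
\begin{equation}\label{eq:scott}
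 \Psi=\forall x\forall y\,\psi_0\ \wedge\ \bigwedge_{j=1}^{J}\forall x\exists y\,\psi_j,
\end{equation}
with each $\psi_j$ quantifier-free in $\in$, $=$ and unary predicates that include $M_1,\dots,M_n$, such that $\varphi$ is satisfiable if and only if some labelling satisfies $\Psi$. For finite satisfiability one requires in addition that each $M_i$ be finite. For HF satisfiability one requires that each $M_i$ be finite and consist of sets of finite rank.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reflect}, we may look for a model in some $\V_\delta$ with $\delta$ a limit. Introduce predicates $A_i,M_i$, and state with two variables that $A_i$ holds of exactly one set and that $M_i$ holds exactly of the members of that set. Eliminate the parameters using the $A_i$; for instance, $a_i\in x$ becomes $\exists y\,(A_i(y)\wedge y\in x)$. Then apply Scott's normal form \cite{Sco62,GKV97}: from any two-variable sentence one can compute a sentence of the form \eqref{eq:scott}, with additional unary predicates, such that a structure satisfies the former if and only if it has an expansion satisfying the latter.
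\end{proof}

\subsection{The source acceptance problem}

We use nondeterministic automata with two heads on a word $w=\lm\, w'\,\rmk$, where $w'\in\Sigma^*$ and $\lm,\rmk$ are end markers. The first head starts on $\lm$ and moves only to the right. The second starts on $\rmk$ and moves only to the left. A transition depends on the state and the two scanned letters. It specifies the next state and, for each head, whether it stays or moves one position. The heads cannot leave the word and do not sense each other. The initial state is $q_0$, and $w$ is \emph{accepted} if some run reaches the state $q_{\mathrm{acc}}$. The following is a standard consequence of Post's theorem \cite{Pos46}.

\begin{lemma}\label{lem:pcp}
It is undecidable whether such an automaton accepts some word of odd length.
\end{lemma}
\begin{proof}
Let $g_1,g_2\colon I^*\to O^*$ be an instance of the Post correspondence problem, with $I,O$ disjoint. Consider words $\lm\, i\,\#\,s^R\,\rmk$, where $i\in I^+$, $s\in O^*$, and $R$ denotes reversal. While the heads travel to $\#$ they read $i$ and $s$, and the automaton checks that $g_1(i)=s$. Afterwards they read $s^R$ and $i^R$, and it checks that $g_2(i)^R=s^R$. It also checks the format. Some word is accepted exactly when the instance has a solution. If $i$ is a solution, so is $ii$, and the latter gives a word of odd length.
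\end{proof}

\section{Encoding computations by membership chains}\label{sec:webs}

Fix an automaton $\Aut$. A run will be represented by a membership chain with three levels. The lowest level spells the input, the middle one is a reversed copy of it, and the highest lists the configurations. With this arrangement, both heads only ever move from a set to one of its members.

The set of \emph{cells} is $\{\lm,\rmk\}\cup(\Sigma\times\{0,1\})$. The cell $(\sigma,b)$ has letter $\sigma$ and parity $b$. Each end marker is its own letter and has parity $0$. Write $c\rhd c'$ if $c\ne\rmk$, $c'\ne\lm$, and $c,c'$ have different parities. The chains $c_0\rhd\dots\rhd c_m$ from $\lm$ to $\rmk$ spell exactly the input words of odd length.

We use the following \emph{tags}, where $c,d$ range over cells and $q$ over states:
\[
 \text{level 1: }\tu(c);\qquad
 \text{level 2: }\te_2,\ \tv(c);\qquad
 \text{level 3: }\te_3,\ \tr(q,c,d).
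\]
The \emph{base tags} are $\tu(\rmk),\te_2,\te_3$, one on each level. The tag $\tu(\rmk)$ is \emph{terminal}, and the tags $\tr(q_{\mathrm{acc}},c,d)$ are \emph{accepting}. The relation $\to$ on tags consists of the following pairs:
\begin{itemize}
\item $\tu(c)\to\tu(c')$ and $\tv(c')\to\tv(c)$, whenever $c\rhd c'$;
\item $\te_2\to\tu(\lm)$, $\ \tv(\lm)\to\te_2$, $\ \te_3\to\tv(\rmk)$, and $\tr(q_0,\lm,\rmk)\to\te_3$;
\item $\tr(q',c',d')\to\tr(q,c,d)$, whenever $\Aut$ has a transition from $q$ to $q'$ on the letters of $c,d$ such that $c'=c$ or $c\rhd c'$ according as the first head stays or moves, and $d'=d$ or $d'\rhd d$ according as the second head stays or moves.
\end{itemize}
The only arrows that change level are those leaving $\te_2$ and $\te_3$.

The tag $\tv(c)$ \emph{scans} $\tu(c)$, and $\tr(q,c,d)$ scans $\tu(c)$ and $\tv(d)$. Other tags scan nothing. If $c,c'$ have the same parity, we call $\tu(c),\tu(c')$ \emph{alike}, and also $\tv(c),\tv(c')$. A tag $\tau$ \emph{inherits} $\sigma$ if $\sigma$ is alike to a tag scanned by $\tau$, or if $\tau$ has the form $\tv(c)$ and $\sigma=\tu(\lm)$. A tag $\tau$ \emph{rejects} $\sigma$ if $\sigma\ne\tu(\lm)$ and $\sigma$ is alike to, but different from, a tag scanned by $\tau$. We apply these terms also to objects carrying the tags.

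\begin{definition}[Web]\label{def:web}
Let $N$ be a set whose elements, called nodes, each carry one tag. A \emph{link} of $x$ is a node $y\in x$ with $\tg x\to\tg y$. We call $N$ a \emph{web} if one can choose a link $f(x)$ of each nonterminal node $x$ so that, for all nodes $x,y,z$:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item if $z\in f(x)$ and $x$ inherits $z$, then $z\in x$;
\item if $y\in x$ is nonterminal and $x$ scans $y$, then $f(y)\in x$;
\item if $y\in x$, then $x$ does not reject $y$;
\item if $z\in y\in x$ and the tags of $x,y,z$ are $\tr(q_0,\lm,\rmk)$, $\tv(\rmk)$, $\tu(\lm)$, then $z\in x$.
\end{enumerate}
\end{definition}

\begin{lemma}[Soundness of the encoding]\label{lem:sound}
If a web has an accepting node, then $\Aut$ accepts a word of odd length.
\end{lemma}
\begin{proof}
Iterate $f$ from an accepting node. By Foundation the iteration reaches a terminal node. By the definition of $\to$, the resulting chain has the form
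\begin{equation}\label{eq:chain}
 r_k\ni\dots\ni r_0\ni e_3\ni v_n\ni\dots\ni v_0\ni e_2\ni u_0\ni\dots\ni u_m .
\end{equation}
Here $\tg u_i=\tu(c_i)$ and $\tg v_j=\tv(d_j)$, where $(c_i)$ and $(d_j)$ are $\rhd$-chains from $\lm$ to $\rmk$. Moreover $\tg e_\ell=\te_\ell$, the $r_s$ have $\tr$-tags, and $\tg r_0=\tr(q_0,\lm,\rmk)$.

We claim that for each $j\le n$ we have $j\le m$, $d_j=c_j$, and $u_0,u_j\in v_j$. For $j=0$, use (W1) and $u_0\in e_2$. Suppose the claim holds for some $j<n$. Then $c_j=d_j\ne\rmk$, so $j<m$, and (W2) gives $u_{j+1}\in v_j$. The cells $c_{j+1},d_{j+1}$ have the same parity. Hence (W1) gives $u_0,u_{j+1}\in v_{j+1}$, and (W3) gives $d_{j+1}=c_{j+1}$. This proves the claim. In particular $c_n=\rmk$, so $n=m$.

Let $w$ be the word spelled by $(c_i)$. We show that for each $s\le k$ there is a reachable configuration $(q,i,j)$ of $\Aut$ on $w$ such that $\tg r_s=\tr(q,c_i,c_j)$ and $u_i,v_j\in r_s$. For $s=0$, (W1) gives $v_m\in r_0$, and then (W4) gives $u_0\in r_0$.

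Assume the assertion for $s<k$, write $\tg r_{s+1}=\tr(q',c',d')$, and take a transition witnessing $\tg r_{s+1}\to\tg r_s$. If the first head stays, then $c'=c_i$, and $u_i\in r_{s+1}$ by (W1). If it moves, then $c_i\rhd c'$, so $i<m$ and $u_{i+1}\in r_s$ by (W2). As $c'$ and $c_{i+1}$ have the same parity, (W1) gives $u_{i+1}\in r_{s+1}$ and (W3) gives $c'=c_{i+1}$. The second head is treated in the same way: if it moves, then $d'\rhd c_j$ forces $j>0$, and $f(v_j)=v_{j-1}$. This completes the induction, and the case $s=k$ shows that $w$ is accepted.
\end{proof}

Conversely, take an accepting run $(q_s,i_s,j_s)_{s\le k}$ on a word with cells $c_0\rhd\dots\rhd c_m$. Its \emph{canonical graph} has the symbols in \eqref{eq:chain} as vertices, with $n=m$. Their tags are $\tu(c_i)$, $\te_2$, $\tv(c_j)$, $\te_3$ and $\tr(q_s,c_{i_s},c_{j_s})$. Let $f(x)$ be the vertex following $x$ in \eqref{eq:chain}. The set $P(x)$ of out-neighbours of $x$ is given by
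\begin{gather*}
 P(u_i)=\{u_{i+1}\},\qquad P(e_2)=\{u_0\},\qquad P(e_3)=\{v_m\},\\
 P(v_j)=\{f(v_j),u_0,u_j,u_{j+1}\},\qquad
 P(r_s)=\{f(r_s),u_{i_s},u_{i_s+1},v_{j_s},f(v_{j_s})\},
\end{gather*}
where $u_{m+1}$ is omitted wherever it appears.

\begin{lemma}[Completeness of the encoding]\label{lem:complete}
Read $y\in x$ as $y\in P(x)$. Then the canonical graph satisfies \textup{(W1)--(W4)}, and $f(x)$ is the only link of each nonterminal $x$. Every other element of $P(x)$ has lower level than $x$, and there is no such element if $x$ has a base tag. The only vertex with tag $\tu(\lm)$ is $u_0$, and it belongs to $P(x)$ whenever $\tg x=\tr(q_0,\lm,\rmk)$.
\end{lemma}
\begin{proof}
The assertions about links, levels and $u_0$ are immediate, and they imply (W4). For each tag scanned by $x$, the set $P(x)$ contains the corresponding scanned vertex and its link, if it has one. That link is not alike to the scanned vertex. The only other element of $P(x)$ of lower level is $u_0$, when $x=v_j$. This gives (W2) and (W3).

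For (W1), the vertices $v_0$ and $r_0$ inherit just $u_0$ and $v_m$, respectively. From $P(v_j)$, the vertex $v_{j+1}$ inherits just $u_0$ and $u_{j+1}$. From $P(r_s)$, the vertex $r_{s+1}$ inherits just $u_{i_{s+1}}$ and $v_{j_{s+1}}$, since parity distinguishes a position from the next one. The remaining vertices inherit nothing.
\end{proof}

\section{Three-quantifier constraints and proof of undecidability}\label{sec:undec}

The formulae in this section have a parameter $N$ and a parameter $t_\tau$ for each tag $\tau$. We say that $x$ \emph{has tag} $\tau$ if $t_\tau\in x$. Every condition on the tags of given variables is then quantifier-free. Let $\chi_0(x)$ say that no $t_\tau$ belongs to $N$, and that $x$ has exactly one tag if $x\in N$.

\subsection{The prefixes $\forall\exists\forall$ and $\forall\forall\exists$}

\begin{proposition}\label{prop:positive}
For each of the forms $\forall\exists\forall$, $\forall\forall\exists$ and $\forall\exists\wedge\forall\forall\forall$, one can compute from $\Aut$ a formula of that form which has an HF model if $\Aut$ accepts a word of odd length, and has no model otherwise.
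\end{proposition}
\begin{proof}
Add parameters $a,p$. Let $\chi(x)$ be the conjunction of $\chi_0(x)$ with the following statements: $a$ belongs to $N$ and has an accepting tag; if $x\in N$ has tag $\tu(\lm)$, then $x=p$; if $x\in N$ has tag $\tr(q_0,\lm,\rmk)$, then $p\in x$. Note that $\forall x\,\chi(x)$ implies (W4).

We use the following quantifier-free abbreviations, each of which includes the condition that its arguments belong to $N$:
\[
\begin{array}{ll}
 \Inner(x):&x\text{ is nonterminal};\\
 \Link(x,y):&y\text{ is a link of }x;\\
 \Inh(x,y):&x\text{ inherits }y;\\
 \Scan(x,y):&y\in x,\ y\text{ is nonterminal, and }x\text{ scans }y;\\
 \Rej(x,y):&y\in x\text{ and }x\text{ rejects }y.
\end{array}
\]
Put
\[
 \eta(x,y,z)=\bigl(\Inh(x,z)\wedge z\in y\to z\in x\bigr)\wedge\bigl(\Scan(z,x)\to y\in z\bigr).
\]
Two of the required formulae are
\[
 \forall x\exists y\forall z\,\Bigl[\chi(x)\wedge\neg\Rej(x,z)\wedge
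 \bigl(\Inner(x)\to\Link(x,y)\wedge\eta(x,y,z)\bigr)\Bigr]
\]
and
\begin{align*}
 &\forall x\exists y\,\bigl[\chi(x)\wedge(\Inner(x)\to\Link(x,y))\bigr]\\
 &\qquad{}\wedge\ \forall x\forall y\forall z\,\bigl[\neg\Rej(x,z)\wedge(\Link(x,y)\to\eta(x,y,z))\bigr].
\end{align*}
In a model of either, the witnesses for $y$ make $N$ a web with the accepting node $a$, so Lemma~\ref{lem:sound} applies.

Conversely, given an accepting run, let the $t_\tau$ be the singletons of distinct finite ordinals greater than $1$. Realize the canonical graph recursively by $x=P(x)\cup\{t_{\tg x}\}$, and let $N$ be the set of resulting nodes. They are distinct, since they lie on a membership chain. No $t_\tau$ is a node, because no $t_\tau$ has a tag. Thus $x\cap N=P(x)$ for every node $x$. By Lemma~\ref{lem:complete}, putting $a=r_k$ and $p=u_0$ gives an HF model of both formulae.

For the prefix $\forall\forall\exists$, add parameters $S,o$. The formula is $\forall x\forall y\exists z$ followed by the conjunction of $\chi(x)$, $x\notin o$, $\neg(x\in N\wedge x\in S)$, $\neg\Rej(x,y)$, and the implications
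\begin{align}
 x=y\wedge\Inner(x)&\ \to\ \Link(x,z),\label{eq:g1}\\
 \Inh(x,y)\wedge y\notin x&\ \to\ \Link(x,z)\wedge y\notin z,\label{eq:g2}\\
 \Scan(x,y)&\ \to\ \Link(y,z)\wedge z\in x,\label{eq:g3}\\
 x\in N\wedge y\notin N\wedge y\notin S&\ \to\ z\in y\wedge\neg\Link(x,z),\label{eq:g4}\\
 x\in S\wedge y\ne x\wedge y\ne o&\ \to\ z\in y\wedge z\notin x.\label{eq:g5}
\end{align}
In a model, $o=\e$. By \eqref{eq:g5}, no member of $S$ has a nonempty proper subset, so each has at most one element. Suppose a node $x$ had distinct links $y_1,y_2$. Then $y=\{y_1,y_2\}$ is not in $S$. It has no tag, since no $t_\tau$ is in $N$, so it is not in $N$ either. This contradicts \eqref{eq:g4}. Hence links are unique, and they exist by \eqref{eq:g1}. Now \eqref{eq:g2} and \eqref{eq:g3} give (W1) and (W2), so $N$ is a web with an accepting node.

Conversely, extend the HF model above by $o=\e$ and $S=\{\e\}\cup\{\{x\}:x\in N\}$. Then $S\cap N=\e$, and the five antecedents are mutually exclusive, since no tag inherits itself. It is therefore enough to find a witness for each implication separately. For \eqref{eq:g1} and \eqref{eq:g2} take $f(x)$, and for \eqref{eq:g3} take $f(y)$. In \eqref{eq:g4}, a set outside $S$ cannot consist only of links of $x$. In \eqref{eq:g5}, a set with at most one element has no subsets other than $\e$ and itself.
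\end{proof}

\subsection{The prefix $\forall\exists\exists$}

With this prefix we reverse the direction of the reduction. The formula says that every set obeying the local rules belongs to $N$. Those rules must be universal, so they cannot state that a link exists. The exclusion $x\notin B_\ell$ below takes the place of that statement.

\begin{proposition}\label{prop:negative}
One can compute from $\Aut$ a $\forall\exists\exists$-formula which is satisfiable if and only if $\Aut$ accepts no word of odd length.
\end{proposition}
\begin{proof}
Use the parameters $N$, the $t_\tau$, and $B_1,B_2,B_3,D_2,D_3$. Let $\chi'(x)$ be the conjunction of $\chi_0(x)$ with the following statements:
\begin{itemize}
\item the $t_\tau$ and the $B_\ell$ are pairwise distinct, and no $B_\ell$ belongs to $N$;
\item if $x\in N$, then its tag is not accepting;
\item $x\in D_\ell\leftrightarrow(x=t_{\te_\ell}\vee x=B_\ell)$, for $\ell=2,3$.
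\end{itemize}
For any set $x$ with exactly one tag, a link of $x$ means an element $y\in x\cap N$ with $\tg x\to\tg y$. Call $x$ \emph{admissible} if it has exactly one tag $\tau$, say of level $\ell$, and the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item $x\notin B_\ell$. If $\tau$ is a base tag, then $B_\ell\in x$. If $\tau=\te_\ell$, then $x\ne D_\ell$.
\item If $\tau$ is a base tag, every member of $x$ other than $t_\tau$ and $B_\ell$ is a link of $x$. Otherwise, every member other than $t_\tau$ is a link of $x$ or an element of $N$ of level less than $\ell$.
\item $x$ has at most one link, and rejects no element of $x\cap N$.
\item Let $y\in x\cap N$ and $z\in y\cap N$. Then $z\in x$ in each of these cases: $y$ is a link of $x$ and $x$ inherits $z$; $x$ scans $y$ and $z$ is a link of $y$; the tags of $x,y,z$ are as in (W4).
\end{enumerate}
Admissibility has the form $\forall y\forall z\,\vartheta(x,y,z)$ with $\vartheta$ quantifier-free. The required formula is
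\[
 \forall x\exists y\exists z\,\bigl[\chi'(x)\wedge(\vartheta(x,y,z)\to x\in N)\bigr].
\]
It says that $\chi'$ holds everywhere and that every admissible set belongs to $N$.

Suppose that $\Aut$ accepts a word of odd length and that the formula has a model. In that model, realize the canonical graph by $x=P(x)\cup\{t_{\tg x}\}$, adding the member $B_\ell$ when $x$ has the base tag of level $\ell$. We show, from $u_m$ upwards along \eqref{eq:chain}, that each of these sets belongs to $N$. Assume this for those below $x$. Since no $t_\tau$ or $B_\ell$ is in $N$, the set $x$ has exactly its intended tag, and $y\cap N=P(y)$ for $y=x$ and for all $y$ below it in the chain. Lemma~\ref{lem:complete} gives (A2)--(A4). If $x$ has level $\ell$, then $B_\ell$ lies in the transitive closure of $x$, so $x\notin B_\ell$ by Foundation. Also $e_\ell\ne D_\ell$, because $e_\ell$ has a member in $N$. Thus $x$ is admissible, and $x\in N$. In the end $r_k\in N$, contradicting $\chi'$.

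Suppose now that $\Aut$ accepts no word of odd length. Let the $t_\tau$ be distinct HF sets, and put
\[
 B_\ell=\V_{\omega\cdot\ell+1},\qquad D_\ell=\{t_{\te_\ell},B_\ell\}.
\]
Whether $x$ is admissible depends only on which sets of lower rank belong to $N$. We can therefore define a class $N$ by recursion on rank, letting $x\in N$ exactly when $x$ is admissible.

We prove by induction on rank that every $x\in N$ of level $\ell$ satisfies
\[
 \omega\cdot\ell<\rk x<\omega\cdot(\ell+1),
\]
and has a link unless it is terminal. If $x$ has a base tag, its members are its tag, $B_\ell$, and possibly a link of level $\ell-1$. Hence $\rk x=\omega\cdot\ell+2$. For $\ell=2,3$ the link exists because $x\ne D_\ell$. If $x$ does not have a base tag, all its members other than a link have rank less than $\omega\cdot\ell$. Without a link we would have $x\in B_\ell$, contrary to (A1). So $x$ has exactly one link, which has level $\ell$, and $\rk x$ is the successor of its rank. This completes the induction.

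It follows that $N$ is a set. By (A3) and (A4) it is a web, so it has no accepting node by Lemma~\ref{lem:sound}. No $t_\tau$ belongs to $N$, by rank, and no $B_\ell$ does, since $B_\ell$ has every tag. We have obtained a model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Combine Lemma~\ref{lem:pcp} with Propositions~\ref{prop:positive} and~\ref{prop:negative}.
\end{proof}

\section{The two-variable fragment: certificates and decidability}\label{sec:two}

Fix a sentence $\Psi$ as in \eqref{eq:scott}, with set of types $T$. In this section $p,q$ denote types and $\varepsilon$ denotes a sign in $\{+,-\}$.

\subsection{Profiles and counting}

The \emph{sign of $y$ in $x$} is $+$ if $y\in x$, and $-$ otherwise. Given a labelling $t$, define the \emph{profile} and the \emph{demands} of a set $x$ by
\begin{align*}
 \pi(x)&=\{(t(y),\varepsilon):\rk y<\rk x\text{ and $y$ has sign $\varepsilon$ in $x$}\},\\
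 \dem(x)&=\{(t(y),\varepsilon):\rk y>\rk x\text{ and $x$ has sign $\varepsilon$ in $y$}\}.
\end{align*}
A profile is \emph{mixed on $p$} if it contains both $(p,+)$ and $(p,-)$. Write $X_p^\alpha$ for the set of elements of $\V_\alpha$ of type $p$.

Choose an integer $L\ge3$ such that
\begin{equation}\label{eq:L}
 2^{L-2}>2K,\qquad\text{where }K=|T|^2(2L+2).
\end{equation}
The numbers $1,\dots,K$ are called \emph{names}. A \emph{colour} $\gamma$ consists of a type, a profile $\pi(\gamma)\subseteq T\times\{+,-\}$, a set of demands $\dem(\gamma)\subseteq T\times\{+,-\}$, a set of names called its \emph{owners}, and either one name of its own or none. The owners will record which named sets contain a given set. Let $\Gamma$ be the finite set of colours, and choose $h\ge2$ with
\begin{equation}\label{eq:h}
 2^{h-1}-1\ge h|\Gamma|.
\end{equation}
For a cardinal $\kappa$ and a positive integer $g$, let $[\kappa]_g=\min\{\kappa,g\}$ if $\kappa$ is finite, and $[\kappa]_g=\infty$ otherwise.

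Suppose that types have been assigned to the elements of $\V_\alpha$. The \emph{state} at $\alpha$ records whether $\alpha=0$ and, for each $p$,
\[
 \bigl[\,|X_p^\alpha|\,\bigr]_h,\qquad
 \bigl[\,|\{x\in X_p^\alpha:\rk x+1=\alpha\}|\,\bigr]_h,\qquad
 \text{whether }\rk X_p^\alpha=\alpha .
\]

\begin{lemma}[Counting a level]\label{lem:count}
Let $S$ be the number of sets of rank $\alpha$ with profile $\pi$. Then $[S]_{h|\Gamma|}$ can be computed from $\pi$ and the state at $\alpha$.
\end{lemma}
\begin{proof}
The case $\alpha=0$ is trivial, so let $\alpha>0$ and omit the superscript. A subset $x$ of $\V_\alpha$ is determined by its traces $x\cap X_p$, and has rank $\alpha$ exactly when one of them does. Thus $S=0$ unless three conditions hold:
\begin{itemize}
\item $\pi$ mentions exactly the types $p$ with $X_p\ne\e$;
\item $\pi$ is mixed only on types with $|X_p|\ge2$;
\item $(p,+)\in\pi$ for some $p$ with $\rk X_p=\alpha$.
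\end{itemize}
If they hold, there is a set $x_0$ of rank $\alpha$ with profile $\pi$, because every set with at least two elements has a nonempty proper subset of the same rank.

The traces on types that are not mixed are prescribed by $\pi$. Suppose that $|X_p|<h$ for every mixed $p$. Then the state gives the exact size of these $X_p$ and the number of their elements of rank $\alpha-1$, if $\alpha$ is a successor. It also tells whether a prescribed trace has rank $\alpha$. So $S$ can be found by enumeration.

Otherwise, take a mixed $p$ and an integer $g$ with $h\le g\le|X_p|$. Choose $F\subseteq X_p$ with $g-1$ elements such that $X_p\setminus F$ has the same rank as $X_p$. For each nonempty $F'\subseteq F$, replacing the trace of $x_0$ on $X_p$ by $X_p\setminus F'$ preserves rank and profile. Hence $S\ge2^{g-1}-1$. By \eqref{eq:h}, $S\ge h|\Gamma|$. Moreover, $S$ is infinite exactly when $X_p$ is infinite for some mixed $p$.
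\end{proof}

\subsection{Rank certificates}

Consider a sequence $(n_\alpha)_{\alpha<\delta}$ of maps $n_\alpha\colon\Gamma\to\{0,\dots,h,\infty\}$, where $\delta$ is a limit ordinal. The intended value of $n_\alpha(\gamma)$ is $[\kappa]_h$, where $\kappa$ is the number of sets of rank $\alpha$ and colour $\gamma$. We say that $\gamma$ \emph{occurs at} $\alpha$ if $n_\alpha(\gamma)\ne0$.

The sequence determines a formal state at each $\alpha$. The two cardinalities are replaced by the corresponding sums of the $n_\beta(\gamma)$. The condition $\rk X_p^\alpha=\alpha$ is replaced by
\[
 \alpha=\sup\{\beta+1:\beta<\alpha\text{ and a colour of type $p$ occurs at }\beta\}.
\]
If the sequence correctly describes a colouring of $\V_\alpha$, the formal state is the actual state. Let $s_\alpha(\pi)$ be the value computed from the formal state by Lemma~\ref{lem:count}, with a fixed default value on inconsistent states.

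Let $\gamma$, of type $p$, occur at $\alpha$. The \emph{known pairs} of $(\alpha,\gamma)$ are the following complete atomic descriptions of a pair $(x,y)$, in which $x$ has type $p$:
\begin{itemize}
\item $y=x$;
\item for $(q,\varepsilon)\in\pi(\gamma)$: $y\ne x$ has type $q$, $x\notin y$, and $y$ has sign $\varepsilon$ in $x$;
\item for $(q,\varepsilon)\in\dem(\gamma)$: $y\ne x$ has type $q$, $y\notin x$, and $x$ has sign $\varepsilon$ in $y$;
\item for each $q$ such that the sum of $n_\alpha$ over the colours of type $q$ is at least $1$, or at least $2$ if $q=p$: $y\ne x$ has type $q$, $x\notin y$, and $y\notin x$.
\end{itemize}

\begin{definition}[Rank certificate]\label{def:cert}
The sequence $(n_\alpha)_{\alpha<\delta}$ is a \emph{rank certificate} for $\Psi$ if it satisfies the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{Counting.} For each $\alpha$ and $\pi$, let $\sigma$ be the sum of $n_\alpha$ over the colours with profile $\pi$. Then $\sigma=\infty$ exactly when $s_\alpha(\pi)=\infty$. If both are finite, then $\sigma\le s_\alpha(\pi)$, with equality unless some summand equals $h$.

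\item \textup{Local truth.} If $\gamma$ occurs at $\alpha$, then every known pair of $(\alpha,\gamma)$ satisfies $\psi_0(x,y)\wedge\psi_0(y,x)$, and each of $\psi_1,\dots,\psi_J$ is satisfied by some known pair.

\item \textup{Names.} For each name $k$, there is at most one pair $(\alpha_k,\gamma_k)$ such that $\gamma_k$ has name $k$ and occurs at $\alpha_k$. If there is one, we say that $k$ is \emph{used}, and we let $E_k$ be the set of colours that occur below $\alpha_k$ and have $k$ as an owner. For used names we require:
\begin{itemize}
\item $n_{\alpha_k}(\gamma_k)=1$;
\item $(p,+)\in\pi(\gamma_k)$ exactly when $E_k$ contains a colour of type $p$;
\item $(p,-)\in\pi(\gamma_k)$ exactly when a colour of type $p$ outside $E_k$ occurs below $\alpha_k$;
\item $\alpha_k=\sup\{\beta+1:\beta<\alpha_k\text{ and a colour in $E_k$ occurs at }\beta\}$;
\item $E_k\ne E_l$ whenever $k\ne l$ and $\alpha_k=\alpha_l$.
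\end{itemize}

\item \textup{Demands.} If $\gamma$, of type $p$, occurs at $\alpha$ and $(q,\varepsilon)\in\dem(\gamma)$, then at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a colour of type $q$ whose profile omits $(p,-\varepsilon)$ occurs above $\alpha$;
\item there is a used name $k$ such that $\gamma_k$ has type $q$, $\alpha_k>\alpha$, and $k$ is an owner of $\gamma$ if and only if $\varepsilon=+$;
\item there is a limit ordinal $\lambda$ with $\alpha<\lambda\le\delta$ such that colours of type $q$ mixed on $p$ occur cofinally below $\lambda$.
\end{enumerate}
\end{enumerate}
\end{definition}

\begin{example}[Named and cofinal witnesses]
Consider $a=\bigcup d$, and suppose for simplicity that the members of $a$ share a type $p$ and the members of $d$ share a type $q$. If $d$ consists of two infinite disjoint sets of rank $\omega$, both are mixed on $p$. Their profiles do not show that they cover $a$, so names and owners are needed. If instead $a$ is an infinite set of rank $\omega$ and $d$ consists of the singletons of its members, no finite set of witnesses suffices. Here clause (c) applies with $\lambda=\omega$.
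\end{example}

\begin{lemma}[Necessity of the certificate]\label{lem:necessary}
Every labelling $t\colon\V_\delta\to T$ satisfying $\Psi$ induces a rank certificate of length $\delta$ whose colours refine $t$.
\end{lemma}
\begin{proof}
We mark at most $K$ sets, and associate with each a substitute that meets more demands. The substitutes are used only to define owners.

\emph{Marking.} Fix types $p,q$. Let $Y$ be the set of elements of type $q$ whose profile is mixed on $p$. Let $\lambda$ be the largest limit ordinal at most $\delta$ below which the ranks of elements of $Y$ are cofinal, or $0$ if there is none. A largest one exists because such ordinals are closed under suprema. The elements of $Y'=\{y\in Y:\rk y\ge\lambda\}$ have only finitely many different ranks, by the maximality of $\lambda$.

If $|Y'|\le1$, mark its element, if any, and put $X^\circ=\e$. Otherwise, choose $y_2$ of maximal rank in $Y'$ and $y_1$ of maximal rank in $Y'\setminus\{y_2\}$, and mark both. Let $\alpha=\rk y_1$ and $X=X_p^\alpha$. Define
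\[
 W=\begin{cases}
 X&\text{if }|X|\le L,\\
 \{w\}&\text{if $|X|>L$ and $w$ is the only element of $X$ with }\rk w+1=\alpha,\\
 \e&\text{otherwise},
 \end{cases}
\]
and put $X^\circ=X\setminus W$. For each $x\in W$ and each $\varepsilon$ with $(q,\varepsilon)\in\dem(x)$, mark one set witnessing this demand. Doing this for all pairs $(p,q)$ marks at most $K$ sets. Give them distinct names.

\emph{Substitutes.} Initially put $\hat y=y$ for every marked $y$. We maintain that the sets $\hat y$ are pairwise distinct and that $\hat y$ has the same rank and profile as $y$. Process in turn the pairs $(p,q)$ for which $X^\circ\ne\e$. For such a pair $|X^\circ|\ge L$, and there is a partition
\[
 X^\circ=Z_1\cup Z_2\cup F,\qquad |F|=L-2,
\]
in which $Z_1,Z_2$ are nonempty and both have rank $\alpha$ if $X^\circ$ does. Indeed, if $\rk X^\circ=\alpha$, then by the choice of $W$ either $X^\circ$ has two elements of rank $\alpha-1$, or $\alpha$ is a limit. In the latter case, remove any $L-2$ elements and split the remainder into two cofinal parts.

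For a subset $F'$ of $F$, replace the traces of $\hat y_1$ and $\hat y_2$ on $X^\circ$ by
\[
 Z_1\cup F'\qquad\text{and}\qquad Z_2\cup(F\setminus F').
\]
Both sets remain mixed on $p$, and their traces on other types are unchanged. Their ranks are also unchanged. This is clear when $\rk X^\circ<\rk\hat y_i$, and otherwise $\rk\hat y_i=\alpha=\rk Z_i$. The two new traces differ from each other. Each other substitute has one of them as its trace on $X^\circ$ for at most two choices of $F'$. By \eqref{eq:L}, we can choose $F'$ so that all substitutes remain distinct.

Notice that the sign of a set of type $p$ in the substitute of a set of type $q$ can change only when $(p,q)$ is processed, and only on $X^\circ$.

\emph{The certificate.} Colour each $x\in\V_\delta$ by $t(x)$, $\pi(x)$, $\dem(x)$, the names of the marked $y$ with $x\in\hat y$, and its own name if it is marked. Let $n_\alpha$ be the truncated counts. Condition (i) follows from Lemma~\ref{lem:count}. Condition (ii) holds because the known pairs of a set $x$ are exactly the descriptions realized by pairs $(x,y)$. If $y$ has name $k$, then $\hat y$ consists of the sets of lower rank whose colours are in $E_k$. So the properties of the substitutes give (iii).

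For (iv), let $x$ have type $p$, and let $y$ witness its demand $(q,\varepsilon)$. We use the notation introduced for the pair $(p,q)$. If $y\notin Y$, then (a) holds. If $\rk x<\lambda$, then (c) holds. In the remaining case $y\in Y'$, and we verify (b).
\begin{itemize}
\item If $|Y'|=1$, then $y$ is marked and the sign of $x$ in $\hat y$ has not changed.
\item If $|Y'|\ge2$ and $\rk x\ge\alpha$, then $y=y_2$, and again the sign has not changed.
\item If $x\in W$, use the witness marked for $x$ and $\varepsilon$.
\item If $x\in X^\circ$, then $x$ has opposite signs in $\hat y_1$ and $\hat y_2$, both of which have higher rank than $x$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Realization]\label{lem:realize}
Let $(n_\alpha)_{\alpha<\delta}$ be a rank certificate with $\delta$ countable. Then there is a colouring of $\V_\delta$ whose truncated counts are the $n_\alpha$ and whose types form a labelling satisfying $\Psi$.
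\end{lemma}
\begin{proof}
Consider each pair $(p,q)$ for which colours of type $q$ mixed on $p$ occur cofinally below some limit $\lambda\le\delta$, and take the largest such $\lambda$. Choose an increasing sequence $(\xi_i)_{i<\omega}$, cofinal in $\lambda$, of ordinals at which such colours occur. There are finitely many pairs. Choosing the terms in rotation, we can make the sequences pairwise disjoint and make them avoid all the $\alpha_k$.

We colour the sets of rank $\alpha$ by recursion on $\alpha$. We maintain that the truncated counts are the prescribed ones and that each set has the profile specified by its colour. Suppose $\V_\alpha$ has been coloured. The actual state at $\alpha$ is then the formal state. We first colour a few special sets.

For each used name $k$ with $\alpha_k=\alpha$, give the colour $\gamma_k$ to
\[
 b_k=\{x\in\V_\alpha:\text{the colour of $x$ belongs to }E_k\}.
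\]
By (iii), these sets are distinct and have the required ranks and profiles.

Suppose instead that $\alpha$ is the term $\xi_{3i+1}$ or $\xi_{3i+2}$ of the sequence for $(p,q)$. Put $X=X_p^{\xi_{3i}}$. Some set of rank $\xi_{3i}$ is mixed on $p$, so $|X|\ge2$. Fix $x_0\in X$, the same for both terms. Choose a colour $\gamma$ of type $q$, mixed on $p$, that occurs at $\alpha$. By (i) and Lemma~\ref{lem:count}, some set of rank $\alpha$ has profile $\pi(\gamma)$. Replace its trace on $X$ by $\{x_0\}$ if $\alpha=\xi_{3i+1}$, and by $X\setminus\{x_0\}$ if $\alpha=\xi_{3i+2}$. The profile is unchanged, and so is the rank, since $\rk X<\alpha$. Give the resulting set the colour $\gamma$.

So far, each colour occurring at $\alpha$ has been used at most once at this rank. For each $\pi$, condition (i) now allows us to distribute all the sets of rank $\alpha$ and profile $\pi$ among the colours with that profile, respecting the choices already made. Give exactly $n_\alpha(\gamma)$ sets to each $\gamma$ with finite $n_\alpha(\gamma)$. If infinitely many sets remain, split them into infinite parts among the colours with value $\infty$. If a nonzero finite number remain, some colour has value $h$ by (i), and it receives them. This completes the recursion.

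Next we check that each demand $(q,\varepsilon)$ in the colour of a set $x$, of type $p$, has a witness. In case (iv)(a), any set of the indicated colour and rank is one. In case (b), $b_k$ is one. In case (c), $\rk x<\xi_{3i}$ for some $i$, and $x$ has opposite signs in the special sets of ranks $\xi_{3i+1}$ and $\xi_{3i+2}$.

Consequently, every known pair of the rank and colour of $x$ is realized by some $(x,y)$. By (ii), the existential conjuncts of $\Psi$ hold. Conversely, every pair $(x,y)$ with $\rk y\le\rk x$ realizes a known pair. By (ii) again, $\psi_0$ holds for both orders of every pair.
\end{proof}

\subsection{The decision procedure and the classification}

We use B\"uchi's theorem that the monadic second-order theory of the class of countable ordinals is decidable \cite{Buc73}; it also follows from \cite{Rab69}. In particular, one can decide whether a first-order sentence in $<$ and unary predicates has a model whose order is a countable ordinal.

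\begin{proof}[Proof of Theorem~\ref{thm:two}]
Compute $\Psi$ by Lemma~\ref{lem:normal}. A sequence $(n_\alpha)_{\alpha<\delta}$ is a word over a finite alphabet, and hence a structure $(\delta,<)$ with finitely many unary predicates. We can compute a first-order sentence that holds in such a structure exactly when it is a rank certificate.

To see this, note that limit points and cofinal occurrence are first-order definable, both at an element and at the end of the order. A sum of the $n_\beta(\gamma)$ over an initial segment is at least a given positive integer $g$ exactly when at most $g$ positions already contribute that much. The sum is infinite exactly when some term is $\infty$, or the positions with nonzero terms are cofinal below a limit ordinal not exceeding the length of the segment. Thus the formal state at $\alpha$ is definable. Conditions (i) and (ii) are then computable finite case distinctions. Conditions (iii) and (iv) involve only the order and finitely many colours and names.

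The additional requirements of Lemma~\ref{lem:normal} are first-order in the same way. The predicate $M_i$ is finite exactly when the total count of the colours whose types satisfy it is finite. It consists of sets of finite rank exactly when those colours occur only at finite ordinals.

Let $\Theta$ be the sentence so obtained for the chosen notion of satisfiability. If the input formula is satisfiable in that sense, Lemmas~\ref{lem:normal} and~\ref{lem:necessary} give a well-ordered model of $\Theta$. A countable elementary substructure of it is a model of $\Theta$ on a countable ordinal. Conversely, by Lemmas~\ref{lem:realize} and~\ref{lem:normal}, a model of $\Theta$ on a countable ordinal yields a model of the input formula of the required kind. B\"uchi's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A conjunction of $\exists^*\forall^*$-formulae is equivalent to a single such formula, so Theorem~\ref{thm:bsr} applies to it. If every conjunct has a core of length at most two, replacing the initial existential variables by fresh parameters gives a two-variable formula, so Theorem~\ref{thm:two} applies. This proves decidability in (a) and (b).

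A prefix outside $\exists^*\forall^*\cup\exists^*\forall\exists$ has a core that begins with $\forall$, contains $\exists$, and has length at least three. Such a core contains $\forall\exists\exists$, $\forall\forall\exists$ or $\forall\exists\forall$ as a subsequence. Inserting vacuous quantifiers and applying Theorem~\ref{thm:three} proves (a).

Finally, suppose that $\Pi$ satisfies neither inclusion in (b). If it contains a prefix outside $\exists^*\forall^*\cup\exists^*\forall\exists$, part (a) gives undecidability. Otherwise it contains a prefix with core $\forall\exists$ and a prefix with core $\forall^k$ for some $k\ge3$. The conjunctive case of Theorem~\ref{thm:three} then applies.
\end{proof}

\section{Discussion and conclusions}

We have located the boundary of decidability for prenex formulae of set theory and for their conjunctions. Beyond the Bernays--Sch\"onfinkel--Ramsey class, it lies exactly between two and three quantifiers. It differs from the boundary in pure logic, because the existence of all subsets makes $\forall\exists\exists$ undecidable.

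The same boundary governs provability for the classes treated here. The proof of Theorem~\ref{thm:two} is carried out in ZFC, so ZFC proves or refutes the existential closure of every two-variable formula. The reductions of Section~\ref{sec:undec} are also provably correct. Applying them to a Rosser sentence shows that, if ZFC is consistent, each class in Theorem~\ref{thm:three} contains a formula whose satisfiability is independent of ZFC. Thus Friedman's completeness theorem for three quantifiers \cite{Fri03} does not survive the addition of existentially quantified parameters.

Theorem~\ref{thm:two} gives one decision procedure for all operators with two-variable definitions. It does not replace the results of \cite{CU24,CU26}, since the usual definitions of Cartesian products need more variables. We have made no attempt to optimize its complexity.

The classification itself concerns ordinary satisfiability with arbitrarily many parameters. We do not classify prefixes when the number of parameters is bounded. Nor do we give a full classification for finite or HF satisfiability: the models in Proposition~\ref{prop:negative} are infinite, and Theorem~\ref{thm:bsr} is quoted only for ordinary satisfiability.

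\appendix
\section{A worked run and its membership chain}\label{app}

Let $w=\lm\,a\,\rmk$, with cells $c_0=\lm$, $c_1=(a,1)$ and $c_2=\rmk$. Suppose the automaton first moves both heads and enters $q_1$, and then moves only the first head and accepts. The canonical graph is as follows, with the link listed first in each nonempty set.
\[
\begin{array}{c|l|l}
 x&\tg x&P(x)\\\hline
 u_2&\tu(\rmk)&\e\\
 u_1&\tu(c_1)&\{u_2\}\\
 u_0&\tu(\lm)&\{u_1\}\\\hline
 e_2&\te_2&\{u_0\}\\
 v_0&\tv(\lm)&\{e_2,u_0,u_1\}\\
 v_1&\tv(c_1)&\{v_0,u_0,u_1,u_2\}\\
 v_2&\tv(\rmk)&\{v_1,u_0,u_2\}\\\hline
 e_3&\te_3&\{v_2\}\\
 r_0&\tr(q_0,\lm,\rmk)&\{e_3,u_0,u_1,v_2,v_1\}\\
 r_1&\tr(q_1,c_1,c_1)&\{r_0,u_1,u_2,v_1,v_0\}\\
 r_2&\tr(q_{\mathrm{acc}},\rmk,c_1)&\{r_1,u_2,v_1,v_0\}
\end{array}
\]
The middle level carries $u_0$ up to $v_2$, from which $r_0$ obtains it by (W4). Each configuration holds the two scanned nodes and their links, and the next configuration selects among them by parity.

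The table also shows the purpose of (A1). Deleting the link $r_1$ from $r_2$ leaves a set that satisfies (A2)--(A4) and has an accepting tag, although no computation supports it. With the values of the parameters chosen in Proposition~\ref{prop:negative}, all members of this set have rank below $\omega\cdot3$. It therefore belongs to $B_3$ and is not admissible.

\end{document}
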